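\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\lessapprox}
\newcommand{\wh}{\widehat}

\begin{document}
\title{\textbf{Global Well-Posedness and Non-uniqueness for the Periodic
Schr\"odinger-Benjamin-Ono System: the Sharp Threshold}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two results on the periodic Schr\"odinger-Benjamin-Ono system with
long wave dispersion coefficient $\gamma$. First, it is globally well-posed in
$H^s\times H^{s-1/2}$ for all $s\ge 1/2$. This holds with no sign condition if
$0<|\gamma|<1$, and under the usual sign condition on the energy if
$|\gamma|>1$. Second, for all $0<|\gamma|<1$ and almost all $|\gamma|>1$,
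uniqueness fails for every $s<1/2$, even for small data and among strong limits
of smooth solutions. The cause is an inverse cascade of three-wave instabilities.
\end{abstract}

\section{Introduction}

We consider the Cauchy problem for the Schr\"odinger-Benjamin-Ono (SBO) system
\begin{equation}\label{sbo}
\left\{\begin{array}{l}
iu_t+u_{xx}=\alpha vu,\\
v_t+\gamma Dv_x=\beta(|u|^2)_x,
\end{array}\right.
\qquad x\in\T=\mathbb R/2\pi\mathbb Z .
\end{equation}
Here $u$ is complex, $v$ is real, $D$ has symbol $|k|$, and
$\alpha,\beta,\gamma$ are non-zero real numbers. In the derivation of Funakoshi
and Oikawa \cite{FO}, $u$ is the envelope of a short surface wave and $v$ is a
long internal wave. Smooth solutions preserve the mean of $v$, the mass
$\int|u|^2$, and the momentum and energy
$$
\mathrm{Im}\int u\overline{u_x}+\frac{\alpha}{2\beta}\int v^2,\qquad
\int|u_x|^2+\alpha\int v|u|^2-\frac{\alpha\gamma}{2\beta}\int|D^{1/2}v|^2 .
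$$
The quadratic part of the energy has a sign exactly when $\alpha\beta\gamma<0$.
We work in the spaces $\HH^s=H^s\times H^{s-1/2}$.

On the real line, local well-posedness in $\HH^s$ is due to Bekiranov, Ogawa and
Ponce \cite{BOP} for $s\ge0$, $|\gamma|\ne1$, and to Pecher \cite{P} for $s>0$,
$|\gamma|=1$; see also Domingues \cite{D}. Using the method of Colliander, Holmer
and Tzirakis \cite{CHT}, Angulo, Matheus and Pilod \cite{AMP} showed that for
$|\gamma|\neq1$ the solutions are global for all $s\ge0$ and all signs. A recent
account of this theory is given by Dai and Forlano \cite{DF}.

Less is known on the circle. For $|\gamma|\ne1$, it is proved in \cite{AMP} that
\eqref{sbo} is locally well-posed for $s\ge1/2$, that it is globally well-posed
for $s\ge1$ if $\alpha\beta\gamma<0$, and that the underlying bilinear estimates
fail for $s<1/2$. Oh \cite{Oh} showed that the flow map is not $C^2$ for $s<1/2$.
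He also solved the system in a smaller space, defined by an additional pointwise
decay of the Fourier coefficients, and obtained global solutions almost surely for
the Gibbs measure. To our knowledge these are the best periodic results. They leave
open the global theory below the energy space or without the sign condition. They
also do not exclude a continuous flow for $0\le s<1/2$, as on the line.

Our first result, Theorem \ref{gwp}, gives global well-posedness in the whole range
$s\ge1/2$ of the local theory, if $0<|\gamma|<1$, or if $|\gamma|>1$ and
$\alpha\beta\gamma<0$. The proof uses a weighted mass whose flux vanishes at the
resonances. We add to it a cubic correction, in the tradition of \cite{S,CKSTT},
and the remaining terms are controlled by Hilbert's inequality.

Our second result, Theorem \ref{nu}, shows that the periodic analogue of the theorem
on the line is false. For all $0<|\gamma|<1$, almost all $|\gamma|>1$, and any
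$s<1/2$, there are arbitrarily small data in $\HH^s$ with two different solutions,
both strong limits of smooth solutions. In particular,
\begin{quote}
\emph{for $0<|\gamma|<1$ and any $\alpha\beta\neq0$, the periodic SBO system is
well-posed in $\HH^s$ if and only if $s\ge1/2$, and it is then globally well-posed.}
\end{quote}
The same holds for almost every $|\gamma|>1$ when $\alpha\beta\gamma<0$.

The mechanism is the following. A resonant wave of frequency $N$ and amplitude
$N^{-1/2+\eps}$ is unstable, with growth rate $N^\eps$. When the instability
develops, it translates the low frequencies of $v$ relative to those of $u$, at a
speed of about $N^{-3}$. This is enough to set off a similar wave of much lower
frequency. Along a sequence of such waves the delays are summable, so a perturbation
of arbitrarily high frequency reaches a fixed frequency in bounded time.

An inverse cascade of errors was proposed for turbulence by Lorenz \cite{L}, and was
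established in a toy model by Mailybaev and Raibekas \cite{MR}. Instabilities and
inverse cascades also underlie the non-uniqueness results for fluids of Vishik
\cite{V} and of Coiculescu and Palasek \cite{CP}. From \cite{AMP} we take the use of
Dirichlet's theorem to find resonances, and from \cite{Oh} the observation that they
are sparse. We also use differentiation by parts, as in \cite{BIT}, and the retract
principle of Wa\.zewski \cite{W}.

We do not settle global existence when $|\gamma|>1$ and $\alpha\beta\gamma>0$,
non-uniqueness for a null set of $|\gamma|>1$, or the case $|\gamma|=1$.

The paper is arranged as follows. Section 2 fixes the notation and recalls the local
theory. Section 3 proves global well-posedness. Section 4 describes the solutions
whose data are carried by a lacunary sequence of resonant triads, and Section 5 uses
them to prove non-uniqueness.

\section{Notation}

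We write $X\lesssim Y$ or $X=O(Y)$ for $|X|\le CY$, and $X\sim Y$ for
$X\lesssim Y\lesssim X$. We put $\langle n\rangle=1+|n|$ and
$\|u\|_{H^s}^2=\sum\langle n\rangle^{2s}|\wh u_n|^2$, where $u=\sum\wh u_ne^{inx}$.

We may multiply $u$ and $v$ by constants, change $x$ into $-x$, and absorb the mean
of $v$ in a phase of $u$. So we assume in all proofs that
$$
\gamma>0,\qquad \alpha=1,\qquad \beta=-\kappa,\quad \kappa=\pm1,\qquad \int v=0 .
$$
The condition $\alpha\beta\gamma<0$ becomes $\kappa=1$, and \eqref{sbo} reads
\begin{equation}\label{four}
i\partial_t\wh u_n=n^2\wh u_n+\wh{(vu)}_n,\qquad
i\partial_t\wh v_k=\gamma k^2\wh v_k+\kappa k\,\wh{(|u|^2)}_k\quad(k\ge1).
\end{equation}
A \emph{triad} is a triple of integers $\tau=(n,m,k)$ with $k=n-m\ge1$. We attach to
it the numbers
\begin{equation}\label{delta}
\begin{gathered}
L=\max(|n|,|m|,k),\qquad \Omega=n^2-m^2-\gamma k^2=k\delta,\\
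\delta=n+m-\gamma k=2n-(1+\gamma)k=2m+(1-\gamma)k .
\end{gathered}
\end{equation}

\begin{thm}[{\cite[Theorem 3.2]{AMP}}]\label{lwp}
Let $|\gamma|\ne0,1$ and $s\ge1/2$. For each datum in $\HH^s$, system \eqref{sbo} has
a solution in $C([0,T];\HH^s)$, where $T>0$ depends on the norm of the datum. It is
unique in the Bourgain class $X^{s,1/2+}_{per}\times Y^{s-1/2,1/2+}_{\gamma,per}$ and
depends continuously on the datum.
\end{thm}

The time $T$ can be taken to depend only on $s$ and the $\HH^{1/2}$ norm. Indeed,
apply the bilinear estimates of \cite[Proposition 3.3]{AMP} at $s=1/2$ together with
$\langle n_1+n_2\rangle^{s-1/2}\lesssim\langle n_1\rangle^{s-1/2}+\langle n_2\rangle^{s-1/2}$.
This gives the estimates at level $s$ with one factor at level $1/2$, as in
\cite[Corollary 3.1]{AMP}. In particular, a smooth solution stays smooth as long as
its $\HH^{1/2}$ norm is bounded.

\section{Global Well-Posedness}

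\begin{thm}\label{gwp}
Assume that $0<|\gamma|<1$, or that $|\gamma|>1$ and $\alpha\beta\gamma<0$. Then
\eqref{sbo} is globally well-posed in $\HH^s$ for every $s\ge1/2$. Moreover
$\mathcal E=\|u\|_{H^{1/2}}^2+\|v\|_{L^2}^2$ and $M=\|u\|_{L^2}^2$ satisfy
\begin{equation}\label{growth}
\mathcal E(t)\le C\big(\mathcal E(0)+M^2\big)e^{CM|t|},
\qquad C=C(\alpha,\beta,\gamma).
\end{equation}
\end{thm}

Let $\gamma_*=\min(\gamma,1)$ and $f(n)=|n|-\gamma_*n$. The proof rests on the
following divisibility property.

\begin{lem}\label{div}
For every triad, $f(n)-f(m)=\mathfrak m\,\Omega$ with $\mathfrak m$ real and
$|\mathfrak m|\lesssim(|n|+|m|)^{-1}$.
\end{lem}

\noindent\textbf{Proof.} Suppose $m\ge0$. The difference vanishes if $\gamma>1$. If
$\gamma<1$ it equals $(1-\gamma)k$, and $\delta\ge(1-\gamma)(n+m)$.

Suppose $n\le0$. The difference is $-(1+\gamma_*)k$, and $|\delta|\ge|n|+|m|$.

Suppose $m<0<n$, so that $k=|n|+|m|$. If $\gamma<1$ the difference equals $\delta$,
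and we take $\mathfrak m=1/k$. If $\gamma>1$ it equals $2m$, and
$|\delta|=2|m|+(\gamma-1)k\ge2|m|$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{gwp}.} By Theorem \ref{lwp}, the comment after
it, and density, it suffices to prove \eqref{growth} for smooth solutions. By the
symmetry $(u,v)\mapsto(\bar u,v)(-t,-x)$ we may take $t>0$. Summing over all triads,
set
$$
F=\sum_nf(n)|\wh u_n|^2,\qquad
G=2\,\mathrm{Re}\sum_\tau\mathfrak m\,\wh v_k\wh u_m\overline{\wh u_n}.
$$
By \eqref{four},
$F'=2\sum_\tau(f(n)-f(m))\,\mathrm{Im}(\wh v_k\wh u_m\overline{\wh u_n})$. By Lemma
\ref{div} the cubic part of $G'$ is $-F'$, so that
$$
(F+G)'=2\,\mathrm{Im}\sum_\tau\mathfrak m\Big(\kappa k\,\wh{(|u|^2)}_k\wh u_m\overline{\wh u_n}
+\wh v_k\wh{(vu)}_m\overline{\wh u_n}-\wh v_k\wh u_m\overline{\wh{(vu)}_n}\Big).
$$
Let $u^\sharp=\sum|\wh u_n|e^{inx}$. Since $k|\mathfrak m|\lesssim1$, the first term is
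$$
\lesssim\|u^\sharp\|_{L^4}^4\lesssim\|u\|_{H^{1/4}}^4\le M\mathcal E .
$$
For the other two, note that $|\wh{(vu)}_n|\le\|v\|_{L^2}\|u\|_{L^2}$ and
$|\mathfrak m|\lesssim\min\{(k+|n|)^{-1},(k+|m|)^{-1}\}$. Hilbert's inequality
$$
\sum_{k\ge1}\sum_{n}\frac{|\wh v_k||\wh u_n|}{k+|n|}\lesssim\|v\|_{L^2}\|u\|_{L^2}
$$
then bounds them by $CM\mathcal E$. It also gives $|G|\lesssim M\mathcal E^{1/2}$.

The momentum $P=\sum_nn|\wh u_n|^2+\kappa\sum_{k\ge1}|\wh v_k|^2$ is conserved. If
$\gamma<1$, then $M+\frac2{1-\gamma}F+\kappa P\sim\mathcal E$ for both signs of
$\kappa$. If $\gamma>1$ and $\kappa=1$, then $M+F+P\sim\mathcal E$. In either case
$$
\mathcal E(t)\lesssim\mathcal E(0)+M\mathcal E(0)^{1/2}+M\mathcal E(t)^{1/2}
+M\int_0^t\mathcal E .
$$
Young's and Gronwall's inequalities give \eqref{growth}. \hfill$\square$

\section{Solutions with Lacunary Data}

From now on $\gamma\ne1$ and $\kappa$ has either sign. Write
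$$
u=\sum_nU_n(t)e^{i(nx-n^2t)},\qquad
v=2\,\mathrm{Re}\sum_{k\ge1}\sqrt k\,V_k(t)e^{i(kx-\gamma k^2t)} .
$$
We call $U_n$ and $V_k$ the \emph{modes} and collect them in a vector $z=(z_p)$. The
modulus of the frequency of the mode $p$ is denoted by $|p|$, and $z_{\le y}$ is the
restriction of $z$ to $|p|\le y$. In \eqref{four}, each triad contributes three
\emph{interactions}:
\begin{equation}\label{int}
\begin{aligned}
-i\sqrt k\,e^{i\Omega t}V_kU_m&\quad\text{to }\dot U_n,\\
-i\sqrt k\,e^{-i\Omega t}\overline{V_k}U_n&\quad\text{to }\dot U_m,\\
-i\kappa\sqrt k\,e^{-i\Omega t}U_n\overline{U_m}&\quad\text{to }\dot V_k .
\end{aligned}
\end{equation}
Each has two \emph{inputs} and one \emph{output}. Two given inputs occur together in
at most two interactions, so sums over interactions are bounded by products of
$\ell^1$ norms. The largest of $|n|,|m|,k$ is the sum of the other two. Hence the
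larger input has frequency at least $L/2$.

\begin{center}{4.1 \ \it Resonant triads}\end{center}

By \eqref{delta} there is $0<\delta_0\le\frac14\min(1,|1-\gamma|)$ such that
$|\delta|\ge\delta_0L$ whenever $\min(|n|,|m|,k)\le\delta_0L$. Given $0<\eps<1$, we
call a triad, and its interactions,
\begin{itemize}
\item \emph{remote} if $|\delta|\ge\delta_0L$;
\item \emph{intermediate} if $\delta_0L^{-\eps}\le|\delta|<\delta_0L$;
\item \emph{resonant} if $|\delta|<\delta_0L^{-\eps}$.
\end{itemize}
In the last two cases all three frequencies exceed $\delta_0L$. A resonant triad is
\emph{isolated} if it shares no mode with another resonant triad.

\begin{lem}\label{arith}
There is a set $\mathcal G\subset(0,\infty)\setminus\{1,3,5\}$ of full measure,
containing $(0,1)$, with the following property. For $\gamma\in\mathcal G$,
$0<\eps<1$ and every large integer $H$, there is an isolated resonant triad with
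$H\le k\le H^2$ and $|\Omega|\le8$.
\end{lem}

\noindent\textbf{Proof.} By Dirichlet's theorem there is $1\le q\le H^2$ such that
$q(1+\gamma)/2$ is within $H^{-2}$ of an integer. Let $k$ be the least multiple of $q$
with $k\ge H$, and let $n$ be the integer nearest to $k(1+\gamma)/2$. Either
$k=q\le H^2$ or $k\le2H$. In both cases $|\Omega|\le2k\cdot(k/q)H^{-2}\le8$. For large
$k$, a triad with $|\Omega|\le8$ is resonant and satisfies
\begin{equation}\label{nm}
n=\tfrac12(\gamma+1)k+O(k^{-1}),\qquad m=\tfrac12(\gamma-1)k+O(k^{-1}).
\end{equation}

By \eqref{delta}, a resonant triad is determined by any one of its three entries. So
two distinct resonant triads can share a mode only if the first entry of one is the
second entry of the other. This is impossible for $\gamma<1$, because resonant triads
then have $m<0<n$.

Let $\gamma$ range over a compact subset of $(1,\infty)$, and put
$x=(\gamma+1)/(\gamma-1)$. Then $\delta=(\gamma-1)(xm-n)$. Suppose that a triad with
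$|\Omega|\le8$ and $k\sim H$ is not isolated. Then $|x-n/m|\lesssim H^{-2}$, and there
is an integer $l$ with $|xn-l|\lesssim H^{-\eps}$ or $|xl-m|\lesssim H^{-\eps}$. Hence
$$
|n^2-ml|\lesssim H^{1-\eps}\qquad\text{or}\qquad|m^2-nl|\lesssim H^{1-\eps}.
$$
In the first case, choose $n$ and then the value of $n^2-ml$. The divisor bound leaves
$O(H^{\eps/2})$ choices for $m$. The second case is symmetric. So there are
$O(H^{2-\eps/2})$ pairs $(n,m)$, and $x$ lies in a set of measure $O(H^{-\eps/2})$. We
conclude by the Borel-Cantelli lemma over dyadic $H$, applied for a sequence
$\eps\to0$. \hfill$\square$

\medskip
Fix $\gamma\in\mathcal G$, then a small $\eps>0$, then a large $N_1$. By Lemma
\ref{arith} we can choose isolated resonant triads $\tau_i=(n_i,m_i,N_i)$, $i\ge1$,
with $|\Omega|\le8$ and
\begin{equation}\label{lac}
N_i^{R}\le N_{i+1}\le N_i^{2R},\qquad R=10^4 .
\end{equation}
We refer to the three modes of $\tau_i$ as \emph{level} $i$, and put
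$A_i=N_i^{-1/2+\eps}$. Implicit constants may depend on $\gamma$ and $\eps$, but not
on $N_1$, on the level, or on the number $J$ of levels used.

\begin{center}{4.2 \ \it A priori bounds}\end{center}

For a function $f$ on $[0,T]$, $T\le1$, let
$$
|f|_*=\sup|f|+\sup_{t\ne t'}\frac{|f(t)-f(t')|}{|t-t'|^{1/2}},
\qquad\text{so that}\quad|fg|_*\le|f|_*|g|_* .
$$
For a weight $g$, set
$$
\|z\|_g=\sum_pg(\langle p\rangle)\sup_t|z_p|,\qquad
\|z\|_g^*=\sum_pg(\langle p\rangle)|z_p|_* .
$$
When $g(y)=y^s$ we write $\|z\|_s$ and $\|z\|_s^*$. The norm $\|z\|_s$ controls the
norm of $(u,v)$ in $C([0,T];\HH^s)$.

\begin{lem}\label{osc}
We have
\begin{equation}\label{osc1}
\Big|\int_0^te^{i\Omega t'}f(t')\,dt'\Big|_*\lesssim
\min\big(T^{1/2}\sup|f|,\ |\Omega|^{-1/2}|f|_*\big).
\end{equation}
Consequently the time integral $I$ of an interaction with inputs $p_1,p_2$ satisfies
$|I|_*\lesssim C_\tau|z_{p_1}|_*|z_{p_2}|_*$. Here $C_\tau=|\delta|^{-1/2}$ if $\tau$
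is not resonant, which is $O(L^{-1/2})$ for remote and $O(L^\eps)$ for intermediate
triads, and $C_\tau=(TL)^{1/2}$ if $\tau$ is resonant.
\end{lem}

\noindent\textbf{Proof.} The first bound is immediate. For the second, cut an interval
of length $l\le1$ into full periods of $e^{i\Omega t}$ and one shorter piece. On each
full period we may subtract a constant from $f$, so these contribute
$O(l|\Omega|^{-1/2}|f|_*)$. The last piece contributes
$O(\min(l,|\Omega|^{-1})\sup|f|)$. Both are $O(l^{1/2}|\Omega|^{-1/2}|f|_*)$. Finally,
$\sqrt k\,|\Omega|^{-1/2}=|\delta|^{-1/2}$. \hfill$\square$

\medskip
Let $\sigma=\frac32-10\eps$. Define $w(y)=y^{-1/2}N_1^\sigma$ for $1\le y\le N_1$, and
$$
w(y)=y^{-1/2}\min\big\{N_i^\sigma(y/N_i)^{2000},\,N_{i+1}^\sigma\big\}
\qquad\text{for }N_i\le y\le N_{i+1}.
$$
Then $y^{1/2}w(y)$ is non-decreasing, and
\begin{equation}\label{w1}
w(2y)\sim w(y),\qquad w(N_i)=N_i^{1-10\eps},\qquad w(y)\ge\max(y,N_1)^{1-10\eps}.
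\end{equation}

Consider a datum supported on the levels $1,\dots,J$, whose modes at level $i$ have
modulus at most $A_i$. Write the solution as $z=\sum_{i\le J}h^i+r$, where $h^i$ is
its restriction to level $i$. Split further $h^i=\chi^i+e^i$, where $\chi^i$ is
$h^i(0)$ plus the time integral of the three interactions of $\tau_i$.

\begin{prop}\label{apriori}
The solution is smooth on $[0,1]$, and there
\begin{equation}\label{boot}
\|r\|_w^*\le1,\qquad\|h^i\|_0^*\le N_i^{-1/2+3\eps}.
\end{equation}
Moreover $\|e^i\|_0^*\le N_i^{-1+10\eps}$, $\|\chi^i\|_0\lesssim A_i$ and
$\|\dot\chi^i\|_0\lesssim N_i^\eps A_i$. The function $\chi^i$ solves the three-wave
system \eqref{int} of $\tau_i$ up to an error $O(N_i^{-1+13\eps})$.
\end{prop}

\noindent\textbf{Proof.} Assume \eqref{boot} on $[0,T]$, as is the case for small $T$.
By \eqref{w1},
\begin{equation}\label{small}
\|z\|_{1/4}^*+\|r\|_{1/2}^*\lesssim N_1^{-1/5},\qquad
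\sum_{|p|\sim N_i}|z_p|_*\lesssim N_i^{-1/2+3\eps}.
\end{equation}
The function $r+\sum e^i$ is the time integral of all interactions other than those of
$\tau_1,\dots,\tau_J$. We estimate it in $\|\cdot\|_w^*$ by Lemma \ref{osc}. The weight
of any output is $O(L^{1/2}w(L))$, and it is $O(w(L))$ if the output has frequency
$\sim L$.

\emph{The larger input belongs to $r$.} Remote interactions contribute
$O(\|r\|_w^*\|z\|_0^*)$, and intermediate ones $O(\|r\|_w^*\|z\|_\eps^*)$. In a resonant
one both inputs belong to $r$, by isolation, and we get $O(\|r\|_w^*\|r\|_{1/2}^*)$.

\emph{The larger input belongs to level $i$.} Then $L\sim N_i$, and the interaction is
not resonant. Remote interactions with output of frequency $\sim L$ contribute
$$
\lesssim N_i^{1-10\eps}N_i^{-1/2}N_i^{-1/2+3\eps}=N_i^{-7\eps}.
$$
In all other cases both inputs have frequency $\sim N_i$, and the contribution is
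$$
\lesssim N_i^{1-10\eps}N_i^{\eps}N_i^{-1+6\eps}=N_i^{-3\eps}.
$$
Thus $\|r+\sum e^i\|_w^*\lesssim N_1^{-3\eps}$. This improves the bound on $r$ and gives
the one on $e^i$.

Replacing $h^i$ by $\chi^i$ in the interactions of $\tau_i$ produces an error
$O(N_i^{1/2}N_i^{-1/2+3\eps}N_i^{-1+10\eps})$, as claimed. The three-wave system
conserves $|U_n|^2+|U_m|^2$ and $|U_n|^2+\kappa|V_k|^2$. Along $\chi^i$ these quantities
vary by $O(N_i^{-3/2+16\eps})$. Hence $\|\chi^i\|_0\lesssim A_i$,
$\|\dot\chi^i\|_0\lesssim N_i^\eps A_i$ and $\|h^i\|_0^*\lesssim N_i^{-1/2+2\eps}$. This
improves the second bound in \eqref{boot}.

For a smooth solution the norms in \eqref{boot} are continuous in $T$, and they control
the $\HH^{1/2}$ norm. So a continuity argument reaches $T=1$. \hfill$\square$

\begin{center}{4.3 \ \it The action of one level on lower frequencies}\end{center}

Fix $j<J$ and write
$$
\tau_{j+1}=(n,m,N),\qquad h=h^{j+1},\qquad K_0=N^{1/1000},\qquad K=N^{1/100}.
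$$
We write $X\lap Y$ for $X\lesssim N^{C\eps}Y$, with $C$ an absolute constant. By
\eqref{lac} we may take $\eps$ so small that $N^{C\eps}\le N_j^{1/1000}$ for each of the
finitely many $C$ that occur. Decompose
$$
z=\ell+h+\rho,\qquad \ell=z_{\le K_0/4}.
$$
The levels $i\le j$ belong to $\ell$, and the levels $i\ge j+2$ belong to $\rho$. With
$g(y)=(1+y/N)^{1/4}$, the definition of $w$ gives
\begin{equation}\label{w2}
w(y)\gtrsim N^\sigma g(y)\max(y^{-1/2},N^{-1/2})\qquad\text{for }y\gtrsim K_0 .
\end{equation}

\begin{lem}\label{sizes}
On $[0,1]$ we have
$$
\|z_{\le N^3}\|_{1/2}^*+\|\dot\ell\|_0\lap1,\qquad\|h\|_0^*\lap N^{-1/2},\qquad
\|\rho\|_g^*\lap N^{-1},\qquad\|\rho\|_g\lap N^{-3/2}.
$$
\end{lem}

\noindent\textbf{Proof.} The levels $i\ge j+2$ have total norm $O(N^{-10})$ in
$\|\cdot\|_g^*$. The starred bounds therefore follow from \eqref{boot}, \eqref{w1} and
\eqref{w2}. An interaction with output in $\ell$ has either $L\le K_0$ or both inputs of
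frequency $\sim L$. So
$\|\dot\ell\|_0\lesssim\|z_{\le K_0}\|_{1/2}\|z\|_0+\|z\|_{1/4}^2\lap1$.

We turn to the last bound. By \eqref{w1}, the modes of $r$ with $|p|>N^2$ contribute
$\lap N^{-7/4}$. For the modes of $r$ with $K_0/4<|p|\le N^2$, we sum the interactions
according to their larger input, which has frequency at least $K_0/8$.

\emph{The larger input belongs to $r$.} By \eqref{w2},
$g(\langle p\rangle)\lesssim N^{-\sigma}L^{1/2}w(L)$. The remote, intermediate and
resonant interactions then contribute $N^{-\sigma}\|r\|_w^*$ times, respectively,
$\|z\|_0^*$, $\|z_{\le N^3}\|_{1/2+\eps}^*$ and $\|r_{\le N^3}\|_1^*$. Each of these
factors is $\lap1$.

\emph{The larger input belongs to a level $i\ge j+2$.} The interaction is remote, and
the total is $O(N^{-10})$.

\emph{The larger input belongs to $h$.} If the other input is in $\rho$, we get
$\lap N^{-1/2}N^{-1}$. If it is in $h$, the triad is $(n+N,n,N)$ or $(m,m-N,N)$. Then
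$|\delta|\sim N$, and we get $\lap N^{-1/2}N^{-1}$ again. If it is in $\ell$, the triad
is remote, and we use $h=\chi^{j+1}+e^{j+1}$. The part $e^{j+1}$ gives
$\lap N^{-1/2}N^{-1}$ by Lemma \ref{osc}. For $\chi^{j+1}$ we integrate by parts in time.
As $\sqrt k/|\Omega|\lesssim N^{-1}$, the result is
$$
\lesssim N^{-1}\big(\|\chi^{j+1}\|_0+\|\dot\chi^{j+1}\|_0\big)
\big(\|\ell\|_0+\|\dot\ell\|_0\big)\lap N^{-3/2}.
$$
This proves the lemma. \hfill$\square$

\medskip
Call an interaction \emph{descending} if $L>K_0$ and its output satisfies
$|p|\le\min(K,\delta_0L)$. It is then remote, and both inputs have frequency at least
$L/2$, so they lie in $h+\rho$. Let $\mathcal Q(z)$ be the sum of the non-descending
interactions with $L\le K$. Let $\Lambda$ multiply $V_y$ by $y$ and annihilate the modes
$U_y$. Finally, set
$$
\omega(y)=\min\{1,(N_j/y)^{500}\}.
$$

\begin{prop}\label{eff}
There is a function $\tilde z$, supported on $|p|\le K$, such that
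$\|\tilde z-z_{\le K}\|_0^*\lap N^{-3/2}$ and
\begin{equation}\label{effeq}
\tilde z(t)=z_{\le K}(0)+\int_0^t\big(\mathcal Q(\tilde z)-i\theta\Lambda\tilde z\big)dt'+E(t),
\qquad\|E\|_\omega^*\lap N^{-3}.
\end{equation}
Here
\begin{equation}\label{theta}
\theta(t)=\kappa\sum_{P\in\{n,m\}}\frac{(3+\gamma^2)|U_P|^2}{2P^2(1-\gamma\,\mathrm{sgn}P)^2}
-\frac{8\gamma|V_N|^2}{(1-\gamma^2)^2N^2}.
\end{equation}
\end{prop}

\noindent\textbf{Proof.} \emph{Step 1: differentiation by parts.} Let $B$ be the sum of
the descending interactions, each divided by $\pm i\Omega$ according to its phase
$e^{\pm i\Omega t}$. Its coefficients $\sqrt k/|\Omega|$ are
\begin{equation}\label{coef}
O(L^{-3/2})\ \text{ for an output }U_y,\qquad
O(y^{-1/2}L^{-1})\ \text{ for an output }V_y .
\end{equation}
By \eqref{nm} and $\gamma\ne0,1,3$, the numbers $|n|,|m|,N$ are $\sim N$ and differ
pairwise by $\gtrsim N$. So no descending interaction has both inputs in $h$. By Lemma
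\ref{sizes} and $|e^{i\Omega t}|_*\lesssim|\Omega|^{1/2}$,
\begin{equation}\label{B}
\|B\|_{1/2}\lap N^{-3},\qquad\|B\|_0^*\lap N^{-3/2}.
\end{equation}

The sum of the descending interactions equals $\dot B$ minus the terms in which the
derivative falls on an input. Using the equation for that input, we obtain a sum of cubic
terms. Each is formed from a descending interaction with inputs $p_1,q$ and output $p$,
and a second interaction with inputs $p_2,p_3$ and output $q$. Let $L$ refer to the first
interaction, and let $\sqrt{k'}$ be the coefficient of the second. Since $|q|>K_0/2$, at
most one of $p_2,p_3$ is in $\ell$. If one is, we call it $p_3$, and then
$\sqrt{k'}\lesssim L^{1/2}$. In general
$$
\sqrt{k'}\lesssim L^{1/2}+N^{1/2}g(\langle p_2\rangle)g(\langle p_3\rangle).
$$

\emph{Step 2: the negligible cubic terms.} We show that the time integral of the
following terms is $\lap N^{-3}$ in $\|\cdot\|_0^*$. Except at the end of (d), we use only
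\eqref{coef}, the sup norm bounds of Lemma \ref{sizes}, and the first bound in
\eqref{osc1}.

(a) \emph{No input is in $\ell$, and at most one is in $h$.} The sum is
$\lap N^{1/2}N^{-1/2}N^{-3}$.

(b) \emph{No input is in $\ell$, and at least two are in $h$.} The outputs of two modes
of $h$ are the modes of $h$, $U_{n+N}$ and $U_{m-N}$. All have frequency $\sim N$, because
$\gamma\ne3$. Hence $L\sim N$. If the third input is in $\rho$, the sum is
$\lap N^{-1/2}N^{-1}N^{-3/2}$. If all three inputs were in $h$, then $q$ would be
$U_{n+N}$ or $U_{m-N}$, and $|p|$ would be one of
$N,\ 2N,\ |n|,\ |m|,\ |n+2N|,\ |m-2N|$. All of these are $\gtrsim N$, because
$\gamma\ne5$. So this case does not occur.

(c) \emph{One input is in $\ell$ and two are in $\rho$.} The coefficient is
$O(L^{-1/2})$, and the sum is $\lap N^{-3}$.

(d) \emph{There is one input in each of $\ell,h,\rho$.} Here $L\sim N$ and
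$\|h\|_0\|\rho\|_0\lap N^{-2}$. If $p$ is a $U$ mode, the coefficient is $O(N^{-1})$. If
$p_3$ is a $V$ mode, the coefficient is $O(N^{-1}|p_3|^{1/2})$, and we use
$\|\ell\|_{1/2}\lap1$. It remains to treat the case where $p$ is a $V$ mode and $p_3$ is a
$U$ mode. The coefficient is then $O(N^{-1/2})$. The first interaction has
$|\Omega|\lesssim KN$ and the second has $|\Omega|\sim N^2$, so the total phase is
$\sim N^2$. The second bound in \eqref{osc1} gives
$$
\lesssim N^{-1/2}N^{-1}\|h\|_0^*\|\rho\|_0^*\|\ell\|_0^*\lap N^{-3}.
$$

\emph{Step 3: the main terms.} The remaining terms have $p_1,p_2$ in $h$ and $p_3$ in
$\ell$. As $\big||p_1|-|p_2|\big|\le2K$, we must have $p_1=p_2$. Both triads then contain
$p_1$ and $q$ and have a third mode of frequency at most $K$. Hence they coincide, and
$p=p_3$.

These terms are therefore diagonal, of the form $-i\nu_pz_p$ with $p$ in $\ell$. By
\eqref{int}, a triad $(n',m',k')$ contributes to $\nu_p$ the quantity
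$$
\frac{\kappa|U_{m'}|^2+|V_{k'}|^2}{\delta},\qquad
\frac{\kappa|U_{n'}|^2-|V_{k'}|^2}{\delta},\qquad
\frac{\kappa\big(|U_{n'}|^2-|U_{m'}|^2\big)}{\delta}
$$
for $p=U_{n'},\ U_{m'},\ V_{k'}$ respectively, where only the modes of $h$ are retained.
Put
$$
f_1(P,y)=\frac1{P+y-\gamma|P-y|},\qquad
f_2(P,y)=\frac1{2P-(1+\gamma)y}-\frac1{2P+(1-\gamma)y}.
$$
Summing over $P\in\{n,m\}$, we find
$$
\nu_{U_y}=\kappa\sum_Pf_1(P,y)|U_P|^2+f_2(y,N)|V_N|^2,\qquad
\nu_{V_y}=\kappa\sum_Pf_2(P,y)|U_P|^2 .
$$
We have $f_2(P,0)=0$. At $y=0$, the derivatives in $y$ of $f_1(P,y)$, $f_2(y,N)$ and
$f_2(P,y)$ are, in this order,
$$
-\frac{1+\gamma\,\mathrm{sgn}P}{(1-\gamma\,\mathrm{sgn}P)^2P^2},\qquad
\frac{8\gamma}{(1-\gamma^2)^2N^2},\qquad\frac1{2P^2}.
$$
By Taylor's formula, up to errors $\lap K^2N^{-4}$,
$$
\nu_{U_y}=\theta_0+\theta_1y,\qquad\nu_{V_y}=(\theta_1+\theta)y .
$$
Here $\theta_0(t),\theta_1(t)$ are real, $\theta$ is given by \eqref{theta}, and
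$|\theta_0|\lap N^{-2}$, $|\theta_1|+|\theta|\lap N^{-3}$.

\emph{Step 4: removal of the symmetries.} For $|p|\le K$, define
$\tilde z_p=e^{i\phi_p}(z_p-B_p)$, where
$$
\phi_{U_y}=\int_0^t(\theta_0+\theta_1y),\qquad\phi_{V_y}=\int_0^t\theta_1y .
$$
These phases commute with every interaction, and $|\dot\phi_p|\lap N^{-2}$. With
\eqref{B}, this gives the bound on $\tilde z-z_{\le K}$. It also shows, after an
integration by parts, that multiplication by $e^{i\phi_p}$ preserves the bounds of Step 2.

Apart from these terms, $B(0)$ and the Taylor errors, there are three contributions to $E$.
\begin{itemize}
\item Replacing $z$ by $z-B$ in $\mathcal Q$ costs
$\lesssim(\|z_{\le K}\|_{1/2}+\|B\|_{1/2})\|B\|_{1/2}\lap N^{-3}$.
\item Replacing $\ell$ by $z_{\le K}-B$ in the diagonal terms costs
$\lap N^{-2}(\|\rho\|_0+\|B\|_0)\lap N^{-7/2}$.
\item The non-descending interactions with $|p|\le K<L$ have
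$|p|>\delta_0L>\delta_0K$. They cost
$\lesssim\omega(K)\|z_{\le N^3}\|_{1/2}\|z\|_0\lap N^{-4}$.
\end{itemize}
This proves \eqref{effeq}. \hfill$\square$

\section{Non-uniqueness below $H^{1/2}\times L^2$}

\begin{thm}\label{nu}
Let $\alpha\beta\ne0$ and $|\gamma|\in\mathcal G$; this includes all $0<|\gamma|<1$ and
almost all $|\gamma|>1$. Let $1/4\le s<1/2$. There are arbitrarily small data in $\HH^s$
for which \eqref{sbo} has two distributional solutions in $C([0,1];\HH^s)$ such that
\begin{itemize}
\item[(i)] each is the limit in $C([0,1];\HH^s)$ of a sequence of smooth solutions;
\item[(ii)] they do not coincide on any interval $[0,T]$, $T>0$.
\end{itemize}
Consequently, for every $s<1/2$ and $T>0$, the flow map of smooth data has no continuous
extension from a neighborhood of $0$ in $\HH^s$ to
$C([0,T];\mathcal D'\times\mathcal D')$.
\end{thm}

We take $\eps$ so small that, in addition, $s<\frac12-3\eps$. Set
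$$
\mu_i=N_i^\eps,\qquad\eta_i=N_i^{-1/100},\qquad T_i=\mu_i^{-1/2}.
$$
We first study a single level $i$, and drop the index. Let $(a,b,c)$ denote the components
$(U_n,U_m,V_k)$ of $\chi^i/A_i$ if $\kappa=1$, and $(U_m,U_n,\overline{V_k})$ if
$\kappa=-1$. Put $\Delta=\kappa\Omega$, so that $|\Delta|\le8$. By Proposition
\ref{apriori}, up to errors $O(N_i^{-1/3})$,
\begin{equation}\label{3w}
i\dot a=\mu e^{i\Delta t}bc,\qquad i\dot b=\mu e^{-i\Delta t}a\bar c,\qquad
i\dot c=\mu e^{-i\Delta t}a\bar b .
\end{equation}
Let $X=(e^{i\Delta t}b\bar a,\ \bar c)$. To the same accuracy,
$$
\dot X_1=i\Delta X_1-i\mu(|a|^2-|b|^2)X_2,\qquad\dot X_2=i\mu X_1 .
$$
The linearization at $|a|=1$, $b=c=0$ is given by the matrix
$$
\mathcal L=\begin{pmatrix}i\Delta&-i\mu\\ i\mu&0\end{pmatrix},
\quad\text{with eigenvalues}\quad
\lambda_\pm=\frac{i\Delta}2\pm\lambda,\quad\lambda=\sqrt{\mu^2-\Delta^2/4}.
$$
The eigen-coordinates of a vector $X$ are
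\begin{equation}\label{eig}
X_\pm=\pm\frac{i\mu X_1-\lambda_\mp X_2}{2\lambda}.
\end{equation}
They satisfy $X_2=X_++X_-$ and $|X|\sim|X_+|+|X_-|$.

At each level $i\le J$ we prescribe
\begin{equation}\label{data}
a(0)=1,\qquad X_-(0)=\eta_i,\qquad X_+(0)=\zeta_i,\qquad|\zeta_i|\le\eta_i^2,
\end{equation}
and all other modes vanish at $t=0$. Proposition \ref{apriori} applies to these data.
System \eqref{3w} conserves $|a|^2+|b|^2$ and $|b|^2-|c|^2$. Hence, on $[0,1]$,
\begin{equation}\label{MR}
|a|^2=1-|c|^2+O(\eta^2),\qquad|b|^2=|c|^2+O(\eta^2).
\end{equation}
It follows that
\begin{equation}\label{hyp}
\dot X_\pm=\lambda_\pm X_\pm+O\big(\mu(|X|^3+\eta^3)\big),\qquad|X|\lesssim|c|+\eta .
\end{equation}
We call the level \emph{quiet} on $[0,T]$ if $|X_+|\le\eta^2$ there.

\begin{lem}\label{level}
Suppose that level $i$ is quiet on $[0,t_0]$. Then, on this interval,
\begin{equation}\label{quiet}
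a=1+O(\mu\eta^2),\qquad b=O(\eta),\qquad\bar c=\eta e^{\lambda_-t}+O(\eta^2).
\end{equation}
If $|X_+(t_0)|=\eta^2$, then $\frac d{dt}|X_+|>0$ at $t_0$. If moreover $t_0\le T_i$, then
the level \emph{bursts}, meaning that
\begin{equation}\label{burst}
\max_{[0,2T_i]}|c|\gtrsim1,\qquad\int_0^{2T_i}|c|^2dt\gtrsim\mu^{-1}.
\end{equation}
\end{lem}

\noindent\textbf{Proof.} While $|X_+|\le\eta^2$ and $|X_-|\le2\eta$, equation \eqref{hyp}
gives $X_-=\eta e^{\lambda_-t}+O(\eta^3)$. So $|X_-|\le2\eta$ on all of $[0,t_0]$. Now
\eqref{quiet} follows from \eqref{MR} and \eqref{3w}.

For a small constant $\delta_1$, consider the region
$$
\eta^2\le|X_+|\le\delta_1,\qquad|X_-|\le2\eta+|X_+| .
$$
There the error in \eqref{hyp} is at most $\mu|X_+|/4$. Hence
$\frac d{dt}|X_+|\ge\mu|X_+|/2$, and $|X_-|$ decreases wherever $|X_-|=2\eta+|X_+|$. If
$|X_+(t_0)|=\eta^2$, the solution therefore stays in the region until $|X_+|=\delta_1$.
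This takes a time $O(\mu^{-1}\log N_i)$, which is less than $T_i/2$. At that moment
$|c|\gtrsim1$ by \eqref{hyp}. Since $|\dot c|\lesssim\mu$, we obtain \eqref{burst}.
\hfill$\square$

\begin{lem}\label{waz}
The parameters $\zeta=(\zeta_1,\dots,\zeta_J)$ can be chosen so that all the levels
$i\le J$ are quiet on $[0,1]$.
\end{lem}

\noindent\textbf{Proof.} Let $\mathbb D=\prod_{i\le J}\{|\zeta_i|\le\eta_i^2\}$, and let
$\Xi(t,\zeta)$ be the vector formed by the coordinates $X_+$ of the $J$ levels. It is
continuous by Theorem \ref{lwp}. Suppose that $\Xi(\cdot,\zeta)$ leaves $\mathbb D$ during
$[0,1]$ for every $\zeta\in\mathbb D$. By Lemma \ref{level} it leaves transversally as soon
as it touches $\partial\mathbb D$. So the exit time $t(\zeta)$ is continuous and vanishes on
$\partial\mathbb D$. Then $\zeta\mapsto\Xi(t(\zeta),\zeta)$ retracts $\mathbb D$ onto its
boundary, which is impossible. \hfill$\square$

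\medskip
Let $z$ be the solution given by Lemma \ref{waz}. Let $z'$ have the same data, except that
$\zeta_J$ is replaced by $\eta_J^2$. Primes will denote quantities attached to $z'$. By
Lemma \ref{level}, level $J$ of $z'$ bursts. The next proposition passes the burst down.

\begin{prop}\label{casc}
Let $j<J$. If level $j+1$ of $z'$ bursts, then so does level $j$.
\end{prop}

\noindent\textbf{Proof.} By Lemma \ref{level}, it is enough to reach a contradiction from
the assumption that level $j$ of $z'$ is quiet on $[0,T_j]$. We use the notation of Section
4.3, so $N=N_{j+1}$. The symbols $\mu,\eta,\lambda,\Delta,\mathcal L$ refer to level $j$.

\emph{Step 1: the signal.} Insert \eqref{MR} for level $j+1$ and \eqref{nm} in
\eqref{theta}. For either sign of $\kappa$, the coefficient of $A_{j+1}^2N^{-2}|c|^2$ is, up
to $O(N^{-2})$,
$$
\Gamma=\frac{2(3+\gamma^2)}{(\gamma-1)^2(1-\gamma\,\mathrm{sgn}\,m)^2}
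-\frac{2(3+\gamma^2)+8\gamma}{(1-\gamma^2)^2}.
$$
Since $m$ has the sign of $\gamma-1$,
$$
\Gamma=-\frac{8\gamma}{(1-\gamma^2)^2}\quad\text{if }\gamma<1,\qquad
\Gamma=\frac{16\gamma}{(\gamma-1)^4(\gamma+1)}\quad\text{if }\gamma>1 .
$$
In particular $\Gamma\ne0$. The constant term in $\theta$ is the same for $z$ and $z'$, and
level $j+1$ of $z$ is quiet. Therefore
\begin{equation}\label{signal}
\theta'-\theta=\Gamma N^{-3+2\eps}\big(|c'_{j+1}|^2+O(\eta_{j+1}^2)\big).
\end{equation}

\emph{Step 2: the difference of the solutions.} Let $d=\tilde z'-\tilde z$. The two data
agree on $|p|\le K$, so Proposition \ref{eff} gives
\begin{equation}\label{diff}
d(t)=\int_0^t\big(\mathcal Q(\tilde z')-\mathcal Q(\tilde z)-i\theta'\Lambda d
-i(\theta'-\theta)\Lambda\tilde z\big)dt'+E'(t)-E(t).
\end{equation}
For $t\le T_j$, let $\Phi(t)$ be the norm $\|d\|_\omega^*$ on $[0,t]$. Let $A_j\psi(t)$ be
the maximum on $[0,t]$ of the moduli of the level $j$ components of $d$.

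The definition of $w$ gives $1/\omega(y)\lesssim N_1^{-1/2}w(y)$ for $y\lesssim K_0$. By
\eqref{boot} and Proposition \ref{eff}, both $\tilde z$ and $\tilde z'$ therefore satisfy
\begin{equation}\label{bg}
\|\tilde z\|_\eps^*+\|\tilde z_{\le K_0}\|_{1/\omega}^*\lesssim N_1^{-1/5}.
\end{equation}

Consider a term of $\mathcal Q(\tilde z')-\mathcal Q(\tilde z)$ with output $p$. Let $p_2$
be the input carrying $d$, and $p_1$ the other one. If $|p|>\delta_0L$, then
$\omega(\langle p\rangle)\lesssim\omega(\langle p_2\rangle)$. Otherwise $L\le K_0$, because
the interaction is not descending, and $|p_1|\sim|p_2|$. In that case
$\omega(\langle p\rangle)\le1\lesssim\omega(\langle p_2\rangle)/\omega(\langle p_1\rangle)$.
By Lemma \ref{osc} and \eqref{bg}, the non-resonant interactions thus contribute
$O(N_1^{-1/5}\Phi)$ to $\Phi$.

The resonant triads other than $\tau_j$ contain no mode of level $j$. With the convention
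$N_0=1$, they contribute $\lesssim T_j^{1/2}N_{j-1}^{3\eps}\Phi\le N_j^{-\eps/5}\Phi$. The
triad $\tau_j$ contributes $\lap A_j\psi$. The term $\theta'\Lambda d$ contributes
$\lap KN^{-3}\Phi$. Finally $\|\Lambda\tilde z\|_\omega\lap N_j^{1/2}$, because
$y\,\omega(y)\le(N_jy)^{1/2}$. Absorbing the small multiples of $\Phi$, we obtain
\begin{equation}\label{Phi}
\Phi(t)\lap A_j\psi(t)+N^{-3}N_j^{1/2}.
\end{equation}

For outputs at level $j$ the non-resonant estimate improves. The remote interactions have
$C_\tau\lesssim N_j^{-1/2}$. In the intermediate ones $|p_1|\sim N_j$, and we use the second
bound in \eqref{small}. So these interactions contribute
\begin{equation}\label{feed}
\lap N_j^{-1/2}\Phi(t)\lap N_j^{-1/2}A_j\psi(t)+N^{-3}.
\end{equation}

\emph{Step 3: the equation at level $j$.} Normalize the level $j$ components of $d$ and of
$\tilde z$ in the same way as $(a,b,c)$, and call them $(d_a,d_b,d_c)$ and
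$(\tilde a,\tilde b,\tilde c)$. The latter differ from $(a,b,c)$ by $O(N_j^{-1/3})$, so they
satisfy \eqref{quiet}. The same holds for $\tilde z'$, by our assumption.

Hence, up to $O(\mu\eta\psi)$, the difference of the interactions of $\tau_j$ contributes
$0$ to $\dot d_a$, $-i\mu e^{-i\Delta t}\overline{d_c}$ to $\dot d_b$, and
$-i\mu e^{-i\Delta t}\overline{d_b}$ to $\dot d_c$. Put
$$
Y=(e^{i\Delta t}d_b,\ \overline{d_c}),\qquad
S=\big(0,\ i\kappa N_j(\theta'-\theta)\overline{\tilde c}\big),\qquad
\Theta=\eta N_jN^{-3}.
$$
Then $|S|\lap\Theta$ and $N^{-3}/A_j\le\eta\Theta$. From \eqref{diff} and \eqref{feed} we get
\begin{equation}\label{Y}
Y(t)=\int_0^t(\mathcal LY+S)\,dt'+\mathcal R(t),\qquad
|d_a(t)|+|\mathcal R(t)|\lap\eta\big(\psi(t)+\Theta\big).
\end{equation}

\emph{Step 4: the contradiction.} The function $Z=Y-\mathcal R$ satisfies $Z(0)=0$,
$|Z|\lesssim1$, and $\dot Z=\mathcal LZ+F$ with $F=\mathcal L\mathcal R+S$. In the
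coordinates \eqref{eig},
\begin{equation}\label{LP}
\begin{aligned}
Z_-(t)&=\int_0^te^{\lambda_-(t-t')}F_-\,dt',\\
Z_+(t)&=e^{\lambda_+(t-T_j)}Z_+(T_j)-\int_t^{T_j}e^{\lambda_+(t-t')}F_+\,dt'.
\end{aligned}
\end{equation}
Let $\Psi=\sup_{t\le T_j}e^{-\lambda t/2}\psi(t)$. Then
$|F(t)|\lap e^{\lambda t/2}(\eta\Psi+\Theta)$. Also $e^{-\lambda T_j/2}\le N^{-10}$, because
$\lambda T_j\sim N_j^{\eps/2}$. So \eqref{Y} and \eqref{LP} give $\Psi\lap\eta\Psi+\Theta$,
and hence $\Psi\lap\Theta$.

It follows that $|\mathcal R(t)|\lap\eta\Theta e^{\lambda t/2}$. Taking $t=0$ in the formula
for $Z_+$, we deduce
\begin{equation}\label{upper}
\Big|\int_0^{T_j}e^{-\lambda_+t}S_+\,dt\Big|\lap\eta\Theta .
\end{equation}
On the other hand $S_+=-\lambda_-S_2/(2\lambda)$, with $|\lambda_-|=\mu$, and
$\lambda_--\lambda_+=-2\lambda$ is real. By \eqref{quiet} and \eqref{signal}, the left side
of \eqref{upper} is
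$$
\gtrsim\Theta N^{2\eps}\Big(\int_0^{T_j}e^{-2\lambda t}|c'_{j+1}|^2dt-C\eta\Big).
$$
We have $2T_{j+1}\le T_j$ and $\lambda T_{j+1}\le1$. Since level $j+1$ bursts, the integral
is $\gtrsim\mu_{j+1}^{-1}=N^{-\eps}$. So the left side of \eqref{upper} is $\gtrsim\Theta$.
This contradicts \eqref{upper}, because $N^{C\eps}\eta\le N_j^{1/1000-1/100}$.
\hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{nu}.} For each $J$ we have constructed two smooth
solutions $z^J$ and $z'^J$ on $[0,1]$. All the levels $i\le J$ of $z^J$ are quiet. By
Proposition \ref{casc} and descending induction, all the levels $i\le J$ of $z'^J$ burst.
Thus, for $i\le J$,
\begin{equation}\label{sep}
\max_{[0,1]}|V^J_{N_i}|\lesssim\eta_iA_i,\qquad
\max_{[0,2T_i]}|V'^J_{N_i}|\gtrsim A_i .
\end{equation}

Fix $s<s'<\frac12-3\eps$. By \eqref{boot}, both sequences are bounded in
$\|\cdot\|_{s'}^*$. By the Arzel\`a-Ascoli theorem, they converge in $\|\cdot\|_s$ along a
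common subsequence, hence in $C([0,1];\HH^s)$. Since $s\ge1/4$, the products $uv$ and $|u|^2$
converge in the sense of distributions. So the two limits solve \eqref{sbo}.

The data of $z^J$ and $z'^J$ differ by $O(N_J^sA_J)$ in $\HH^s$, which tends to $0$. Hence
the limits have the same datum. Its norm is $O(N_1^{s-1/2+\eps})$, which is as small as we
wish. The inequalities \eqref{sep} pass to the limit for every $i$, and $T_i\to0$. This gives
(ii).

For the last assertion, apply the above with an exponent in $[\max(s,1/4),1/2)$. The two
sequences of smooth data have the same limit in $\HH^s$, while their solutions have different
limits on $[0,T]$. \hfill$\square$

\medskip
\noindent\textbf{Remark 5.1.} The constant $\Gamma$ vanishes at $\gamma=0$, where \eqref{sbo}
becomes the integrable system of Yajima and Oikawa \cite{YO}. The argument gives no
information in that case.

\medskip
\noindent\textbf{Remark 5.2.} For $|\gamma|>1$, resonant triads can be linked in chains of
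geometrically increasing frequencies. This is the source of the exceptional set in Lemma
\ref{arith}. It is also why the weight $f$ of Section 3 vanishes on a half-line, so that the
sign condition is needed there. We do not know whether such chains can produce blow-up when
$\alpha\beta\gamma>0$.

\end{document}
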